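\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\af}{\mathfrak a}
\newcommand{\kf}{\mathfrak k}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\renewcommand{\bar}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
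\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Extremal Thresholds and Ramification in Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ and ramification index $e$. Among the ideals of $V\ps{x_1,\dots,x_n}$ whose order does not jump on the special fiber, we classify those of minimal plus-pure threshold. We then show that a smoothing over $V$ of any non-$F$-pure hypersurface has strictly larger threshold than its special fiber, unless the denominator of the $F$-pure threshold is a power $q$ of $p$ with $q-q/p\leq e$. This bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\mf)$ be a complete regular local ring of residue characteristic $p>0$, and let $R^+$ be its integral closure in an algebraic closure of its fraction field. The \emph{plus-pure threshold} \cite{CPQ} of a nonzero element $f$ of $\mf$ is
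\[
\ppt(f)=\sup\{t\in\mathbb Q_{>0}: f^t\notin \mf R^+\}.
\]
It equals the $F$-pure threshold when $R$ has characteristic $p$, and in mixed characteristic it plays the part of the log canonical threshold. The definition extends to ideals, and an ideal $\af$ of order $d$ satisfies $\ppt(\af)\geq \frac1d$. We call $\af$ \emph{extremal} when equality holds.

For the log canonical threshold in characteristic zero, only powers of smooth divisors are extremal. Characteristic $p$ has many more examples. Baily \cite{Bai} proved that if $q$ is the largest power of $p$ dividing $d$, then the extremal ideals of order $d$ are the ideals $g^{d/q}R$ with $g\in\mf^{[q]}$. This is the simplest case of a general phenomenon, in which Frobenius lowers a threshold to a number with $p$ in its denominator. We show that the survival of this phenomenon in mixed characteristic is governed by the ramification of the $p$-power roots of unity.

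Let $V$ be a complete discrete valuation ring of mixed characteristic with residue field $k$ and absolute ramification index $e$, and let $\varphi$ denote Euler's function.

\begin{mainA}[Theorem \ref{thm:extremal}]
Let $\af$ be a nonzero proper ideal of $R=V\ps{x_1,\dots,x_n}$ which has the same order $d$ as its image in $k\ps{x_1,\dots,x_n}$. Let $q$ be the largest power of $p$ such that $q\mid d$ and $\varphi(q)\leq e$. Then $\af$ is extremal if and only if $\af=g^{d/q}R$, where $g$ satisfies the explicit congruence \eqref{eqn:congruence} if $q>1$. In particular:
\begin{enumerate}
\item If $e<p-1$, then $\af$ is extremal if and only if $\af=g^dR$ for some $g$.
\item If $e=1$ and $p=2$, the only further extremal ideals are those of the form $(h^2+4c)^{d/2}R$.
\item If $q\leq e$, then $\af$ is extremal if and only if $\af=g^{d/q}R$ with $g\in\mf^{[q]}$.
\end{enumerate}
\end{mainA}

In Section \ref{sec:extremal} we also prove that, in every complete regular local ring of residue characteristic $p$, an extremal ideal is a power of a principal ideal whose order is a power of $p$. In characteristic $p$ this gives a short new proof of Baily's theorem. For ideals whose order does jump on the special fiber we do not obtain a full description. Example \ref{ex:vertical} shows that they behave differently.

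The inequality $\varphi(q)\leq e$ is not special to extremal singularities. By a \emph{smoothing} of a power series $\bar f$ over $k$, we mean a lift $f\in V\ps{x_1,\dots,x_n}$ such that the ideal $(f,\partial_1f,\dots,\partial_nf)$ contains a power of $p$. Every lift can be approximated $p$-adically by smoothings, and every lift satisfies $\ppt(f)\geq\fpt(\bar f)$.

\begin{mainB}[Theorem \ref{thm:lifting}]
Let $\bar f$ be any nonzero nonunit of $k\ps{x_1,\dots,x_n}$ with $\fpt(\bar f)<1$, and let $N$ be the denominator of $\fpt(\bar f)$.
\begin{enumerate}
\item If some smoothing $f$ over $V$ has $\ppt(f)=\fpt(\bar f)$, then $N$ is a power of $p$ and $\varphi(N)\leq e$.
\item If $N$ is a power of $p$ and $N\leq e$, then such a smoothing exists.
\end{enumerate}
Neither bound on $e$ can be improved. In particular, if $V$ is unramified and $p$ is odd, then every smoothing of every non-$F$-pure hypersurface strictly increases the threshold.
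\end{mainB}

Part (1) has no counterpart over $k\ps{\varpi}$: if $N$ is a power of $p$, then adding $\varpi^M$ to $\bar f$ leaves the threshold unchanged for all $M\geq N$. We also prove (1) for \emph{all} lifts of a quasi-homogeneous isolated singularity whose threshold is below the value predicted by its weights.

Earlier comparisons of the two thresholds treat particular families. Cai, Pande, Quinlan-Gallego, Schwede and Tucker \cite{CPQ} showed that over $\mathbb Z_2$ one has $\ppt(x^2+2^a)=\frac12$ for $a\geq2$, while $\ppt(x^2+y^3)>\frac12$. The work closest to ours is that of Benozzo, Jagathese, Pandey, Ram\'irez-Moreno, Schwede and Sridhar \cite{BJP}. Over an unramified base, they prove strict inequality for $p^q+x_1^q+\dots+x_n^q$ with $p$ odd, and for certain lifts of the extremal forms of \cite{KKP}. They also prove that $\ppt(f)\leq\frac1p$ when $f$ is a $p$th power modulo $(\zeta_p-1)^p$, and part (2) of Main Theorem B is essentially their Theorem A. Yamaguchi \cite{Yam} bounds the thresholds of diagonal hypersurfaces by expanding $f^{1/p}$ as a series, and Yoshikawa \cite{Yos} proves global $+$-regularity for unramified lifts of many smooth Fano hypersurfaces. These last results are quantitative, whereas Main Theorem B applies to every $\bar f$ but does not estimate the increase.

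Our proofs avoid series expansions. For Main Theorem A, we use Newton's method to descend a root of $f$ from a big Cohen--Macaulay algebra to $R$. The iteration converges for $p$th roots when $e<\varphi(q)$, and otherwise stops at the congruence \eqref{eqn:congruence}. For Main Theorem B, we apply the monodromy around $f=0$ to a relation $f^t\in\mf R^+$, which trades a small power of $f$ for a factor of $\zeta_N-1$.

\begin{notation}
Throughout, $p$ is a prime and $q$ is a power of $p$, possibly $1$. Exponents are rational; a fractional power in $R^+$ is defined up to a unit. A hat denotes $p$-adic completion. Given a regular system of parameters of $R$, the ideal $\mf^{[q]}$ is generated by its $q$th powers. We fix a uniformizer $\varpi$ of $V$, so that $pV=\varpi^eV$. For $R=V\ps{x_1,\dots,x_n}$ we use the parameters $x_0=\varpi,x_1,\dots,x_n$, and a bar denotes reduction modulo $\varpi$.
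\end{notation}

\section{Preliminaries}

In this section $(R,\mf)$ is a complete regular local ring of residue characteristic $p$.

\subsection{Background on Plus-Pure Thresholds}
We rely on the theorem of Hochster and Huneke \cite{HH} and Bhatt \cite[Corollary 5.17]{Bha} that $\widehat{R^+}$ is a balanced big Cohen--Macaulay algebra: every system of parameters is a regular sequence on it. Any such algebra over a regular local ring is faithfully flat \cite[p.~77]{HH}. Since $p\in\mf$, an element of $R^+$ lies in $\mf R^+$ if and only if it lies in $\mf\widehat{R^+}$.

\begin{defn}
For a nonzero proper ideal $\af$ of $R$, set
\[
\ppt(\af)=\sup\left\{\tfrac{j}{N}: f^{1/N}\notin\mf R^+\text{ for some }f\in\af^j\right\}.
\]
\end{defn}

This number increases with $\af$, equals $\ppt(f)$ for $\af=fR$, and satisfies $\ppt(f^s)=\ppt(f)/s$. The next proposition is standard; compare \cite[Section 2]{CPQ} and \cite[Section 2]{BJP}.

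\begin{prop}\label{prop:basic}
Let $w$ be an element of $R^+$.
\begin{enumerate}
\item We have $\ppt(\af)\geq 1/\ord_\mf(\af)$.
\item If $p\in\mf^{[q]}$, then $w^{1/q}\in\mf R^+$ if and only if $w\in\mf^{[q]}R^+$.
\item If $R$ has characteristic $p$, then $\ppt(\af)=\fpt(\af):=\sup\{j/q:\af^j\not\subseteq\mf^{[q]}\}$.
\item Let $R=V\ps{x_1,\dots,x_n}$, and extend $R\to\bar R$ to a map $R^+\to\bar R^+$. If $\varpi^sw\in\mf R^+$ with $0\leq s<1$, then $\bar w\in\mf\bar R^+$. In particular, $\ppt(f)\geq\fpt(\bar f)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $f^{j/N}\in\mf R^+$, then $f^j\in\mf^NR^+\cap R=\mf^N$.

(2) The forward implication is the multinomial theorem. Conversely, let $w=\sum c_ix_i^q$ and $u=\sum c_i^{1/q}x_i$. Then $(w^{1/q}-u)^q$ is $p$ times a nonunit of the local ring $R^+$, so $w^{1/q}-u$ is $p^{1/q}$ times a nonunit. The case $w=p$ gives $p^{1/q}\in\mf R^+$, and the general case follows.

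(3) Apply (2), approximating $1/N$ from below by $\lfloor q/N\rfloor/q$.

(4) For some $b$ we have $\varpi^s(w-\varpi^{1-s}b)\in(x_1,\dots,x_n)R^+$. As $\varpi$ is a nonzerodivisor on $\widehat{R^+}/(x_1,\dots,x_n)$, we get $w\in(\varpi^{1-s},x_1,\dots,x_n)\widehat{R^+}$. Now map to the domain $\bar R^+$.
\end{proof}

The inequality $\ppt(f)\leq t$ only says that $f^{t+\epsilon}\in\mf R^+$ for all $\epsilon>0$. A construction of Gabber removes the $\epsilon$.

\begin{lemma}\label{lem:gabber}
Let $0\neq f\in\mf$. There is a local $R^+$-algebra $B$ with the following properties.
\begin{enumerate}
\item $B$ is faithfully flat over every regular ring $R'\subseteq R^+$ which is finite over $R$.
\item If $J\subseteq R^+$ is a finitely generated ideal, $w\in R^+$, and $f^\epsilon w\in J$ for all $\epsilon>0$, then $w\in JB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C=\prod_{j\geq1}\widehat{R^+}$ and $\theta=(f^{1/j})_j$. For finitely generated $J$ we have $JC=\prod J\widehat{R^+}$. No power of $\theta$ lies in $\mf C$, because $\ppt(f)>0$. Let $B$ be the localization of $C$ at a prime which contains $\mf C$ but not $\theta$. Systems of parameters of $R'$ are regular sequences on $C$ and lie in this prime, so they are regular on $B$. This gives (1). In (2) we have $\theta w\in JC$, and $\theta$ is a unit of $B$.
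\end{proof}

\subsection{Descent of Roots}
Let $B$ be a local ring which is faithfully flat over $R$. Let $I$ be generated by part of a regular system of parameters of $R$. In this subsection, a \emph{monomial} is a monomial in the chosen generators of $I$.

If $\nf\subseteq I$ is a monomial ideal, then its associated primes are contained in $I$. Hence every $g\in R\setminus I$ is a nonzerodivisor on $B/\nf B$. Recall also that extension of ideals to $B$ commutes with finite intersections and colons, and that $JB\cap R=J$ for every ideal $J$ of $R$.

\begin{defn}
Let $w\in B$ and let $\nf\subseteq I$ be a monomial ideal. An element $g$ of $R\setminus I$ \emph{approximates $w$ modulo $\nf$} if $w\in B^\times g+\nf B$.
\end{defn}

\begin{lemma}\label{lem:newton}
Let $\ell\geq2$ be an integer whose image in $R$ is a unit times a monomial. Let $\nf,\kf\subseteq I$ be monomial ideals such that
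\begin{equation}\label{eqn:taylor}
(g+\nu)^\ell\equiv g^\ell+\ell g^{\ell-1}\nu \mod (\kf+\ell\nf^2)B\qquad\text{for all }g\in R,\ \nu\in\nf B.
\end{equation}
Let $w\in B$ with $w^\ell\in R$, and suppose that $g$ approximates $w$ modulo $\nf$. Then some element of $g+\nf$ approximates $w$ modulo
\[
\nf'=\nf^2+\bigl(\nf\cap(\kf:\ell)\bigr).
\]
\end{lemma}
\begin{proof}
Write $w=\alpha(g+\nu)$ with $\alpha\in B^\times$ and $\nu\in\nf B$. By \eqref{eqn:taylor},
\[
w^\ell\equiv\alpha^\ell g^{\ell-1}(g+\ell\nu)\mod(\kf+\ell\nf^2)B.
\]
Faithful flatness gives $w^\ell\in g^\ell R+\ell g^{\ell-1}\nf+\kf+\ell\nf^2$. Thus $w^\ell\equiv g^{\ell-1}(ug+\ell\nu_0)$ modulo $\kf+\ell\nf^2$ for some $u\in R$ and $\nu_0\in\nf$. Comparing the two congruences and cancelling $g^{\ell-1}$, we find
\begin{equation}\label{eqn:compare}
(\alpha^\ell-u)g+\ell(\alpha^\ell\nu-\nu_0)\in(\kf+\ell\nf^2)B.
\end{equation}
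Cancelling $g$ modulo $\kf+\ell\nf$ shows that $\alpha^\ell-u\equiv\ell\beta$ modulo $\kf B$ for some $\beta\in\nf B$. In particular, $u$ is a unit.

By \eqref{eqn:compare}, the element $\beta g+\alpha^\ell\nu-\nu_0$ lies in $((\kf:\ell)+\nf^2)B$. It also lies in $\nf B$, and therefore in $\nf'B$. Moreover $(\alpha^\ell-u)\nu\in(\kf\nf+\nf^2)B\subseteq\nf'B$. Hence $u\nu\equiv\nu_0-\beta g$ modulo $\nf'B$, and
\[
w\equiv\alpha(1-u^{-1}\beta)(g+u^{-1}\nu_0)\mod\nf'B.\qedhere
\]
\end{proof}

To pass to the limit we use Chevalley's lemma: a descending chain of ideals $\nf_j$ of $R$ tends to zero $\mf$-adically in $R/\bigcap_j\nf_j$. It has two consequences. If $g_{j+1}-g_j\in\nf_j$ for all $j$, then some $h\in R$ satisfies $h-g_j\in\nf_j$ for all $j$. Also, $\bigcap_j(J+\nf_j)=J+\bigcap_j\nf_j$ for every ideal $J$.

\begin{cor}\label{cor:tame}
Let $s$ be prime to $p$. If $w\in B$ can be approximated modulo $I$ and $w^s\in R$, then $w^s=uh^s$ for some $u\in R^\times$ and $h\in R$.
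\end{cor}
\begin{proof}
We may assume $s\geq2$. Iterating Lemma \ref{lem:newton} with $\ell=s$ and $\kf=0$ gives an element $h$ which approximates $w$ modulo every power of $I$. Then $w^s\in\bigcap_j(h^sR+I^j)=h^sR$. Reducing modulo $IB$ and cancelling $h^s$ shows that the cofactor is a unit.
\end{proof}

For $p$th roots we take $R=V\ps{x_1,\dots,x_n}$ and $I=(\varpi,x_2,\dots,x_n)$. For integers $b$ and $Q\geq1$, put
\[
L(b,Q)=(\varpi^b,x_2^Q,\dots,x_n^Q)\quad\text{if }b>0,\qquad L(b,Q)=R\quad\text{if }b\leq0.
\]

\begin{cor}\label{cor:wild}
Let $w\in B$ with $w^p\in R$, and suppose that $g_0$ approximates $w$ modulo $L(b_0,Q)$, where $b_0>0$. Define $b_{j+1}=pb_j-e$. Then there exists $h\in g_0+L(b_0,Q)$ such that
\[
w^p\in h^pR+\bigcap_{j\geq0}L(pb_j,p^{j+1}Q).
\]
\end{cor}
\begin{proof}
Write $L_j=L(b_j,p^jQ)$, $\kf_j=L(pb_j,p^{j+1}Q)$ and $\nf_j=L_0\cap\dots\cap L_j$. Then $(\kf_j:p)=L_{j+1}$, and $\kf_j$ contains the $p$th power of every monomial in $L_j$.

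Suppose that $g_j$ approximates $w$ modulo $\nf_j$. We claim that some $g_{j+1}\in g_j+\nf_j$ approximates $w$ modulo $\nf_{j+1}$. This is clear if $b_{j+1}\leq0$. Otherwise $\kf_j\subseteq I$, and by the multinomial theorem \eqref{eqn:taylor} holds for $\ell=p$, $\kf=\kf_j$ and any monomial ideal $\nf\subseteq\nf_j$. After $m$ applications of Lemma \ref{lem:newton}, we have an approximation modulo $\nf_j^{2^m}+\nf_{j+1}$. Since $\nf_{j+1}$ contains a power of $I$, the claim follows.

Choose $h$ with $h-g_j\in\nf_j$ for all $j$. For each $j$ we may write $w=\alpha(h+\nu)$ with $\nu\in\nf_{j+1}B$. Both $p\nf_{j+1}$ and the $p$th powers of the monomials of $\nf_{j+1}$ lie in $\kf_0\cap\dots\cap\kf_j$. Hence $w^p\in h^pR+(\kf_0\cap\dots\cap\kf_j)$ for every $j$, and Chevalley's lemma finishes the proof.
\end{proof}

\subsection{Perfectoidization, after Bhatt and Scholze}
The following facts are needed only in Section \ref{sec:lifting}. Perfectoid rings are reduced and $p$-adically complete, and $\widehat{R^+}$ is perfectoid.

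\begin{theorem}[\cite{BS}]\label{thm:perfd}
Let $D$ be a perfectoid ring and $S$ a finite, finitely presented $D$-algebra.
\begin{enumerate}
\item There is an initial perfectoid $S$-algebra $S_\perfd$. Its formation commutes with $p$-completed base change along maps $D\to D'$ of perfectoid rings.
\item For a finitely generated ideal $J$ of $D$, the map $D\to(D/J)_\perfd$ is surjective. Denote its kernel by $J_\perfd$. If the generators of $J$ have compatible systems of $p$-power roots, then $J_\perfd$ is the $p$-adic closure of the ideal generated by these roots.
\item Let $S\to S'$ be a map of finite, finitely presented $D$-algebras which is an isomorphism after inverting $u\in S$. Then $S_\perfd\to S'_\perfd$ maps $(uS_\perfd)_\perfd$ bijectively onto $(uS'_\perfd)_\perfd$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), see \cite[Theorem 10.11, Proposition 8.13 and Corollary 8.14]{BS}. For (2), see \cite[Theorem 7.4]{BS} and \cite[Lemma 2.4.3]{CLM}. By \cite[Corollary 8.12]{BS}, the perfectoidizations of $S$, $S'$, $S/u$ and $S'/u$ form a pullback square. Taking kernels gives (3).
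\end{proof}

\section{Proof of Main Theorem A}\label{sec:extremal}

Here is the precise form of the classification.

\begin{theorem}\label{thm:extremal}
Let $(R,\mf)$ be a complete regular local ring of residue characteristic $p$, and let $\af$ be a nonzero proper ideal of order $d$.
\begin{enumerate}[(a)]
\item Let $Q$ be the largest power of $p$ dividing $d$. If $\af$ is extremal, then $\af=g^{d/Q}R$ for some $g\in\mf^{[Q]}+pR$. The converse holds if $p\in\mf^{[Q]}$.
\item Suppose that $R=V\ps{x_1,\dots,x_n}$ and $\af\not\subseteq\varpi R+\mf^{d+1}$. Let $q$ be the largest power of $p$ with $q\mid d$ and $\varphi(q)\leq e$. Put
\[
a_0=q,\qquad a_{j+1}=p(a_j-e),\qquad \qf=\bigcap_{j:\,a_j>0}\bigl(\varpi^{a_j},x_2^{p^jq},\dots,x_n^{p^jq}\bigr).
\]
Then $\af$ is extremal if and only if, after a permutation of $x_1,\dots,x_n$, we have $\af=g^{d/q}R$, where $g\notin(\varpi,x_2,\dots,x_n)+\mf^{q+1}$ and either $q=1$ or
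\begin{equation}\label{eqn:congruence}
g\in h^pR+\qf\quad\text{for some }h\in\mf^{[q/p]}.
\end{equation}
\end{enumerate}
\end{theorem}

The three special cases in Main Theorem A follow. If $e<p-1$, then $q=1$. If $q>1$ and $e=\varphi(q)$, then every $a_j$ equals $q$, so $\qf=\varpi^qR$; this covers $e=1$, $p=2$. If $q\leq e$, then \eqref{eqn:congruence} implies $g\in\mf^{[q]}$, which in turn implies $\ppt(g)\leq\frac1q$ by Proposition \ref{prop:basic} (2).

The argument has four steps.
\begin{enumerate}
\item A $d$th root of an extremal element is a coordinate in a flat $R$-algebra.
\item Part (a) holds.
\item The conditions in (b) are necessary.
\item The conditions in (b) are sufficient.
\end{enumerate}

\subsection{Step (1)}
Let $x_0,\dots,x_n$ be a regular system of parameters of $R$, and let $k=R/\mf$. We write $\ini(f)\in k[X_0,\dots,X_n]$ for the leading form of $f$.

\begin{lemma}\label{lem:coordinate}
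Let $f$ be extremal of order $d$, let $B$ be as in Lemma \ref{lem:gabber}, and let $z=f^{1/d}$. Then $z=\sum\beta_ix_i$ for some $\beta_i\in B$, and $\ini(f)=(\sum\beta_iX_i)^d$ over the residue field of $B$. In particular, some $\beta_i$ is a unit, and $\beta_i$ is a unit exactly when $X_i^d$ occurs in $\ini(f)$.
\end{lemma}
\begin{proof}
We have $f^\epsilon z\in\mf R^+$ for all $\epsilon>0$, so $z\in\mf B$. Let $\kappa$ be the residue field of $B$. By flatness, $\mf^dB\otimes_B\kappa=(\mf^d/\mf^{d+1})\otimes_k\kappa$. Now read the identity $f=(\sum\beta_ix_i)^d$ in this vector space.
\end{proof}

\subsection{Step (2)}
Suppose that $\af$ is extremal, and choose $f\in\af$ of order $d$. Then $f$ is extremal. With $B$ and $z$ as in Lemma \ref{lem:coordinate}, let $x$ be a parameter whose coefficient is a unit, and let $I$ be generated by the other parameters. Then $x$ approximates $z$ modulo $I$. Consequently $\mf B=zB+IB$, and $z$ is a nonzerodivisor on $B/IB$.

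We first show that $\af=fR$. Let $0\neq h\in\af$ and $b\geq1$, and write $h^{b+1}/f^b=h_1/f_1$ with $h_1,f_1\in R$ coprime. For a large multiple $N$ of $d$, the $N$th power of $w=zh_1^{1/N}/f_1^{1/N}$ is
\[
f^{N/d-b}h^{b+1}\in\af^{N/d+1}.
\]
Since $\ppt(\af)=\frac1d$, we get $w\in\mf R^+$, and so $w\in zB+IB$. Multiply by $f_1^{1/N}$ and cancel $z$ modulo $IB$. This gives $h_1^{1/N}\in f_1^{1/N}B+IB$. Raising to the power $2N$ and contracting to $R$, we obtain $h_1^2\in f_1R+I^N$. Letting $N$ grow shows that $f_1\mid h_1^2$, so $f_1$ is a unit. Thus $f^b\mid h^{b+1}$ for all $b$, and $f\mid h$ by unique factorization.

Next, $x^Q$ approximates $z^Q$ modulo $I$, and $(z^Q)^{d/Q}=f$. By Corollary \ref{cor:tame}, $\af=g^{d/Q}R$ for some $g$. This $g$ is extremal of order $Q$, so Lemma \ref{lem:coordinate} expresses it as $(\sum\beta_ix_i)^Q$ in a faithfully flat $R$-algebra. Hence $g\in\mf^{[Q]}+pR$. The converse in (a) follows from Proposition \ref{prop:basic} (1) and (2).

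\subsection{Step (3)}
From now on $R=V\ps{x_1,\dots,x_n}$ and $I=(\varpi,x_2,\dots,x_n)$.

\begin{lemma}\label{lem:p-th-root}
Let $g$ be extremal of order $q>1$, and suppose that $g\notin I+\mf^{q+1}$.
\begin{enumerate}
\item If $\varphi(q)>e$, then $g$ is a unit times a $p$th power.
\item If $\varphi(q)\leq e$, then $g$ satisfies \eqref{eqn:congruence}.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:coordinate}, $g^{1/q}=\sum\beta_ix_i$ in $B$, with $\beta_1$ a unit. Put $r=q/p$ and $w=(\sum\beta_ix_i)^r$, so that $w^p=g$.

(1) We have $w\equiv\beta_1^rx_1^r$ modulo $(\varpi^r,p\varpi,x_2,\dots,x_n)B$. So $x_1^r$ approximates $w$ modulo $L(b_0,1)$, where $b_0=\min(r,e+1)$. The hypothesis $r(p-1)>e$ gives $b_0>\frac e{p-1}$. In Corollary \ref{cor:wild} we therefore have
\[
b_j=\frac e{p-1}+p^j\Bigl(b_0-\frac e{p-1}\Bigr)\longrightarrow\infty.
\]
The intersection appearing there is zero, so $g\in h^pR$ with $h\equiv x_1^r$ modulo $I$. The cofactor is a unit, since $g$ and $h^p$ both have order $q$ in $R/I$.

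(2) Now $r\leq e$, so $p\in L(r,r)$ and $x_1^r$ approximates $w$ modulo $L(r,r)$. Apply Corollary \ref{cor:wild} with $b_0=r$, and observe that $pb_j=a_j$.
\end{proof}

Let $\af$ be an extremal ideal satisfying the hypothesis of (b). By (a), $\af=g^{d/Q}R$ with $g$ extremal of order $Q$. The form $\ini(g)$ is not divisible by $X_0$, and it is a power of a linear form over an extension of $k$. After permuting $x_1,\dots,x_n$ we may therefore assume that $X_1^Q$ occurs in it; that is, $g\notin I+\mf^{Q+1}$.

If $Q>q$, then $\varphi(Q)>e$, and Lemma \ref{lem:p-th-root} (1) gives $gR=g_1^pR$. The element $g_1$ is extremal of order $Q/p$ and does not lie in $I+\mf^{Q/p+1}$. We repeat this until the order is $q$. If $q>1$, Lemma \ref{lem:p-th-root} (2) then gives \eqref{eqn:congruence}.

\subsection{Step (4)}
It suffices to show that $g^{1/q}\in\mf R^+$. This is clear if $q=1$, so assume \eqref{eqn:congruence} and put $r=q/p$. Let
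\[
\nf=\bigcap_{j\geq0}L(a_j/p,\,p^jr)\subseteq\mf^{[r]}.
\]
If $e>\varphi(q)$, only finitely many of these ideals are proper. If $e=\varphi(q)$, then $\nf=\varpi^rR$. In both cases $\nf$ is generated by monomials $\mu_1,\dots,\mu_m$, and
\[
\qf=(\mu_1^p,\dots,\mu_m^p),\qquad p\nf\subseteq\qf.
\]
The inclusion holds because $p\,L(a_{j+1}/p,\,p^{j+1}r)\subseteq L(a_j,p^jq)$.

Write $g=ch^p+\sum c_i\mu_i^p$ with $c,c_i\in R$. Put $h'=c^{1/p}h$, and let $S=R[h']\subseteq R^+$, a complete local domain. In the expansion of $(h'+\sum\mu_iT_i)^p$, the coefficient of each mixed term lies in $p\nf\mf_S\subseteq\qf\mf_S$. Hence
\[
\Bigl(h'+\sum_i\mu_iT_i\Bigr)^p-g=\sum_i\mu_i^pF_i,\qquad F_i\equiv T_i^p-c_i\mod\mf_S,
\]
for some $F_i\in S[T_1,\dots,T_m]$. The $F_i$ reduce to a regular sequence which defines a nonempty finite scheme over $S/\mf_S$. So the localization of $S[T_1,\dots,T_m]/(F_1,\dots,F_m)$ at a point of this scheme is flat over $S$, and it is finite because $S$ is henselian. It therefore admits an $S$-algebra map to $R^+$.

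We obtain $\tau_i\in R^+$ with $g=(h'+\sum\mu_i\tau_i)^p$, so $g^{1/p}\in\mf^{[r]}R^+$. As $r\leq e$, we have $p\in\mf^{[r]}$, and Proposition \ref{prop:basic} (2) gives $g^{1/q}\in\mf R^+$. This proves Theorem \ref{thm:extremal}.\qed

\medskip
The hypothesis $\af\not\subseteq\varpi R+\mf^{d+1}$ cannot be removed from (b), even when $e=1$.

\begin{example}\label{ex:vertical}
Let $R=V\ps x$, let $q>1$, and let $M\geq q^2$ be prime to $p$. The element $g=\varpi^q+x^M$ has order $q$, and its Newton polygon shows that it is irreducible. We claim that it is extremal.

Put $m=\varphi(q)$, $w=g^{1/q}-\varpi$ and $J=(\varpi^{1/m},x)$, working in a large finite normal extension of $R$. We have
\[
\prod_{\zeta^q=1}\bigl(w-(\zeta-1)\varpi\bigr)=x^M.
\]
Here $(\zeta-1)\varpi\in J^{m+1}$ and $x^M\in J^{q(m+1)}$, so $w$ is integral over $J^{m+1}$. For a two-generated ideal $J$, the Brian\c con--Skoda theorem \cite[Theorem 4.1]{RS} places the integral closure of $J^{m+1}$ inside $J^m\widehat{R^+}$. Since $J^m\subseteq(\varpi,x)$, we conclude that $g^{1/q}\in\mf R^+$. See \cite{CPQ} for other computations with binomials of this type.
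\end{example}

\section{Proof of Main Theorem B}\label{sec:lifting}

Let $R=V\ps{x_1,\dots,x_n}$. Recall that $F$-pure thresholds of power series are rational \cite{BMS}.

\begin{theorem}\label{thm:lifting}
Let $f\in\mf$ with $\bar f\neq0$. Suppose that $t=\fpt(\bar f)<1$, and write $t=a/N$ in lowest terms. Assume one of the following.
\begin{enumerate}[(i)]
\item The ideal $(f,\partial_1f,\dots,\partial_nf)$ contains a power of $\varpi$.
\item $\bar f$ has an isolated singularity and is quasi-homogeneous of degree $D$ for positive weights $w_1,\dots,w_n$, and $t<(w_1+\dots+w_n)/D$.
\end{enumerate}
If $\ppt(f)=t$, then $N$ is a power of $p$ and $\varphi(N)\leq e$.

Conversely, if $N$ is a power of $p$ and $N\leq e$, then $\bar f$ has a lift which satisfies \textup{(i)} and has plus-pure threshold $t$.
\end{theorem}

We deduce this from the next statement, which makes no assumption on the singularities of $f$ or $\bar f$.

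\begin{prop}\label{prop:monodromy}
Suppose that $k$ is algebraically closed. Let $f\in\mf$ with $\bar f\neq0$, and let $t=a/N\geq\ppt(f)$ be a fraction in lowest terms. Let $\zeta$ be a primitive $N$th root of unity. Then for every $c\in(f,\partial_1f,\dots,\partial_nf)$ and every $\epsilon>0$, there exists $\delta\in(0,t]$ such that
\[
(\zeta-1)\,c^{\epsilon}f^{t-\delta}\in\mf R^+.
\]
\end{prop}

We would like an automorphism that multiplies $f^t$ by $\zeta$ and is the identity modulo the roots of $f$. On $R^+$, an inertia element has the second property only along one of the many primes over $f$. We therefore transfer the problem to a smaller perfectoid ring, at the cost of an arbitrarily small power of a derivative of $f$. The transfer is a variant of \cite[Lemma 5.1.6]{CLM}. The use of the automorphism is modeled on the familiar fact, from Tate's work on $p$-adic Galois cohomology, that $\zeta-1$ annihilates the cohomology of a character with value $\zeta$. There are four steps.
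\begin{enumerate}
\item We construct a perfectoid $R$-algebra $T$ with a monodromy automorphism.
\item The relation $\ppt(f)\leq t$ descends to $T$.
\item Proposition \ref{prop:monodromy} holds.
\item Theorem \ref{thm:lifting} holds.
\end{enumerate}

\subsection{Step (1)}
Assume the hypotheses of Proposition \ref{prop:monodromy}. A $V$-linear change of variables preserves the ideal $(f,\partial_1f,\dots,\partial_nf)$. Since $k$ is infinite, we may assume that $\bar f$ vanishes identically on no coordinate axis. Set
\[
A=V\ps{z,x_2,\dots,x_n}\supseteq A_0=V\ps{z^N,x_2,\dots,x_n}.
\]
By Weierstrass preparation in $A_0\ps{x_1}$, the series $f-z^N$ is a unit times a distinguished polynomial $P\in A_0[x_1]$. Sending $z^N$ to $f$ identifies $A_0[x_1]/(P)$ with $R$. In this ring, $P'(x_1)$ is a unit multiple of $\partial_1f$.

Let $\xi_1,\dots,\xi_m\in A^+$ be the roots of $P$. For each $i$, the $A_0$-algebra map $x_1\mapsto\xi_i$ makes $A^+$ an absolute integral closure of $R$, in which $z=f^{1/N}$. The hypothesis $t\geq\ppt(f)$ thus says that
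\begin{equation}\label{eqn:all-roots}
z^{a+\epsilon}\in(\varpi,\xi_i,x_2,\dots,x_n)A^+\qquad\text{for all }i\text{ and all }\epsilon>0.
\end{equation}

Choose compatible $p$-power roots of $z,x_2,\dots,x_n$ in $A^+$, and let
\[
A_\infty=\bigcup_{V',\,q}V'\ps{z^{1/q},x_2^{1/q},\dots,x_n^{1/q}}\subseteq A^+,
\]
where $V'$ runs over the discrete valuation rings finite over $V$ in $V^+$. This is a directed union of regular rings finite over $A$, and $\widehat{A_\infty}$ is perfectoid. Define the $R$-algebra
\[
T=\bigl(\widehat{A_\infty}[x_1]/(P)\bigr)_\perfd .
\]

\begin{lemma}\label{lem:sigma}
There is an $R$-algebra automorphism $\sigma$ of $T$ such that $\sigma(z^a)=\zeta z^a$ and, for each $b\in T$, we have $\sigma(b)-b\in z^{1/q}T+pT$ for some $q$.
\end{lemma}
\begin{proof}
Choose an $N$th root of unity $\omega$ with $\omega^a=\zeta$, and compatible $p$-power roots of $\omega$ in $V^+$. The substitutions $z^{1/q}\mapsto\omega^{1/q}z^{1/q}$ define an automorphism $\sigma$ of $A_\infty$ which fixes $V^+$, the elements $x_i^{1/q}$, and $A_0$. It fixes the coefficients of $P$, so it extends to $\widehat{A_\infty}[x_1]/(P)$ with $\sigma(x_1)=x_1$. By functoriality it extends to $T$.

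Let $\pi$ be the projection of $T$ onto the perfectoid ring $T/(zT)_\perfd$. The maps $\pi$ and $\pi\sigma$ agree on $A_\infty$ and on $x_1$, hence on $\widehat{A_\infty}[x_1]/(P)$. By the universal property of $T$, they are equal. So $\sigma(b)-b\in(zT)_\perfd$, and Theorem \ref{thm:perfd} (2) applies.
\end{proof}

\subsection{Step (2)}
Let $J=(\partial_1f\cdot T)_\perfd$.

\begin{lemma}\label{lem:descent}
We have $z^aJ\subseteq\mf T$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:gabber} to the ring $A$ and the element $z$. The resulting $A^+$-algebra $B$ is faithfully flat over $A_\infty$. By \eqref{eqn:all-roots},
\begin{equation}\label{eqn:in-B}
z^a\in(\varpi,\xi_i,x_2,\dots,x_n)B\qquad\text{for all }i.
\end{equation}

Let $T'=(\widehat{A^+}[x_1]/(P))_\perfd$. By Theorem \ref{thm:perfd} (1), $T'/p=(T/p)\otimes_{A_\infty}A^+$. Evaluation at the roots of $P$ gives a map
\[
\widehat{A^+}[x_1]/(P)\longrightarrow\Pi:=\prod_{i=1}^m\widehat{A^+}.
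\]
It is an isomorphism after inverting $P'(x_1)$, because the factors $x_1-\xi_i$ then become pairwise comaximal. By Theorem \ref{thm:perfd} (3), the induced map $\rho:T'\to\Pi$ restricts to a bijection from $(P'T')_\perfd$ to $(P'\Pi)_\perfd$.

Let $u\in J$. Its image in $T'$ lies in $(P'T')_\perfd$. For $b\in\Pi$, let $\psi(b)$ be the unique element of $(P'T')_\perfd$ which maps to $\rho(u)b$. Then $\psi:\Pi\to T'$ is $T'$-linear, and $\psi\rho$ is multiplication by $u$. Reducing modulo $p$ and tensoring with $B$ over $A^+$, we get $R$-linear maps
\[
(T/p)\otimes_{A_\infty}B\longrightarrow\prod_{i=1}^mB/p\longrightarrow(T/p)\otimes_{A_\infty}B
\]
whose composite is multiplication by $u$. On the $i$th factor of the middle term, $x_1$ acts as $\xi_i$. By \eqref{eqn:in-B}, the image of $z^a$ in the middle term vanishes modulo $\mf$. Hence $uz^a$ vanishes in $(T/\mf T)\otimes_{A_\infty}B$, and by faithful flatness it vanishes in $T/\mf T$.
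\end{proof}

\subsection{Step (3)}
\begin{proof}[Proof of Proposition \ref{prop:monodromy}]
Identify $R^+$ with $A^+$ through $\xi_1$. This gives a map $T\to\widehat{R^+}$. Consider the ideal
\[
K=\bigl\{w\in\widehat{R^+}:(\zeta-1)wf^{t-\delta}\in\mf\widehat{R^+}\text{ for some }\delta\in(0,t]\bigr\}.
\]
It contains $p$. It also contains every positive power of $f$, because $t\geq\ppt(f)$.

We claim that $K$ contains the image of $J$. Given $u\in J$, Lemma \ref{lem:descent} gives $uz^a=\sum_{i=0}^nb_ix_i$ with $b_i\in T$. Applying $\sigma-1$, we obtain
\[
(\zeta-1)uz^a+\zeta\bigl(\sigma(u)-u\bigr)z^a=\sum_{i=0}^n\bigl(\sigma(b_i)-b_i\bigr)x_i.
\]
By Lemma \ref{lem:sigma}, there is a small $\eta>0$ in $\mathbb Z[\frac1p]$ such that $\sigma(u)-u$ and all $\sigma(b_i)-b_i$ lie in $z^{2\eta}T+pT$. Therefore
\[
(\zeta-1)uz^a\in z^{a+2\eta}\widehat{R^+}+z^{2\eta}\mf\widehat{R^+}+p\widehat{R^+}.
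\]
Since $p,f$ is part of a system of parameters, $z^\eta$ is a nonzerodivisor on $\widehat{R^+}/p$. We cancel it and use $z^{a+\eta}\in\mf R^+$ to get $(\zeta-1)uz^{a-\eta}\in\mf\widehat{R^+}$. This proves the claim.

By base change along $T\to\widehat{R^+}$, the ideal $(\partial_1f\cdot\widehat{R^+})_\perfd$ is contained in $J\widehat{R^+}+p\widehat{R^+}$. So $K$ contains every positive power of $\partial_1f$. This conclusion does not depend on the choice of $R^+$, and the same argument applies to each of the other variables.

Thus $K$ contains $p$ and all $p$-power roots of $f,\partial_1f,\dots,\partial_nf$. By Theorem \ref{thm:perfd} (2), it contains $((f,\partial_1f,\dots,\partial_nf)\widehat{R^+})_\perfd$. This last ideal is radical and contains $c$, so it contains $c^\epsilon$.
\end{proof}

\subsection{Step (4)}
\begin{proof}[Proof of Theorem \ref{thm:lifting}]
Suppose that $\ppt(f)=t$. Enlarge $V$ to a complete discrete valuation ring with the same uniformizer and algebraically closed residue field. This preserves $e$, $\fpt(\bar f)$ and hypotheses (i) and (ii), and it cannot increase $\ppt(f)$. So Proposition \ref{prop:monodromy} applies.

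We have $N>1$. Up to a unit, $\zeta-1=\varpi^s$, where $s=e/\varphi(N)$ if $N$ is a power of $p$ and $s=0$ otherwise. We must show that $s\geq1$. Suppose that $s<1$.

In case (i), take $c=\varpi^M$ in Proposition \ref{prop:monodromy}, and choose $\epsilon$ with $s+M\epsilon<1$. Then $\varpi^{s+M\epsilon}f^{t-\delta}\in\mf R^+$ for some $\delta>0$. Proposition \ref{prop:basic} (4) gives $\bar f^{\,t-\delta}\in\mf\bar R^+$, contradicting $\fpt(\bar f)=t$.

In case (ii), put $\theta=tD/\sum w_i<1$. For each $q$, let $\nu_q$ be the largest integer with $\bar f^{\,\nu_q}\notin\mf^{[q]}\bar R$. Then $\nu_q\leq tq$ and $\nu_q/q\to t$. The polynomial $\bar f^{\,\nu_q}$ contains a monomial $x^\alpha$ with all $\alpha_j<q$ and $\sum w_j\alpha_j\leq tqD$. Hence $\alpha_i\leq\theta q$ for some $i$, and
\[
x_i^{\,q-1-\lfloor\theta q\rfloor}\,\bar f^{\,\nu_q}\notin\mf^{[q]}\bar R.
\]
One index $i$ works for infinitely many $q$. By Proposition \ref{prop:basic} (2),
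\begin{equation}\label{eqn:room}
x_i^{\gamma}\bar f^{\,t-\delta}\notin\mf\bar R^+\qquad\text{whenever }0<\gamma<1-\theta\text{ and }0<\delta\leq t.
\end{equation}
As the singularity is isolated, some $c\in(f,\partial_1f,\dots,\partial_nf)$ reduces to a power $x_i^M$. Choose $\epsilon$ with $M\epsilon<1-\theta$. Propositions \ref{prop:monodromy} and \ref{prop:basic} (4) give $x_i^{M\epsilon}\bar f^{\,t-\delta}\in\mf\bar R^+$ for some $\delta>0$, contradicting \eqref{eqn:room}.

For the converse, we return to the original $V$ and argue as in \cite[Theorem A]{BJP}. Since $N$ is a power of $p$, we have $\bar f^{\,a}\in\mf^{[N]}\bar R$ by \cite[Proposition 1.7]{MTW}. Choose a Cohen ring $W\subseteq V$ and a lift $f_0\in W\ps{x_1,\dots,x_n}$ of $\bar f$. For every $\gamma\in pV$,
\[
(f_0-\gamma)^a\in(p,x_1^N,\dots,x_n^N)\subseteq\mf^{[N]},
\]
because $N\leq e$. Hence $\ppt(f_0-\gamma)=t$ by Proposition \ref{prop:basic} (2) and (4).

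It remains to see that $f_0-\gamma$ satisfies (i) for all but finitely many $\gamma$. Let $\pf$ be a minimal prime of $(\partial_1f_0,\dots,\partial_nf_0)R$ which does not contain $\varpi$, and choose a finite inclusion $V\ps{y_1,\dots,y_l}\subseteq R/\pf$. The derivations $\partial/\partial y_j$ extend to the fraction field of $R/\pf$, and they kill $f_0$ by the chain rule. They therefore kill the coefficients of its minimal polynomial, so these coefficients lie in $V$. Unless $\gamma$ is a root of that polynomial, $f_0-\gamma$ is a unit in $(R/\pf)[1/\varpi]$. There are finitely many such $\pf$, so the proof is complete.
\end{proof}

Some hypothesis like (i) or (ii) is needed, since $f=x^d$ has $\ppt(f)=\fpt(\bar f)$ for every $d$. We finish by using Theorem \ref{thm:extremal} to show that both bounds in Main Theorem B are sharp, for every power $q>1$ of $p$.

\begin{example}
Let $\bar f=x^q$, so that $\fpt(\bar f)=\frac1q$. The lift $f=x^q+\varpi^q$ is a smoothing. If $\varphi(q)\leq e$, then $a_j\leq q$ for all $j$, so $\varpi^q\in\qf$. By Theorem \ref{thm:extremal}, $\ppt(f)=\frac1q$. Thus $\bar f$ has a smoothing with the same threshold exactly when $e\geq\varphi(q)$.
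\end{example}

\begin{example}
Let $\bar f=x_1^q+x_2^{q+1}$, which again has threshold $\frac1q$. Suppose that $\varphi(q)\leq e<q$ and that a lift $f$ has $\ppt(f)=\frac1q$. Then $f$ has order $q$ by Proposition \ref{prop:basic} (1), so it satisfies \eqref{eqn:congruence} with $x_1$ as the distinguished variable. As $a_1=p(q-e)>0$, we have $\qf\subseteq(\varpi,x_2^{pq})$. Hence $\bar f\equiv u\bar h^{\,p}$ modulo $x_2^{pq}$, and comparing orders shows that $u$ is a unit.

Differentiating with respect to $x_2$ gives $x_2^q\in(\bar f,x_2^{pq})$. This forces $x_2^q\in(\bar f)$, which is false. Together with Theorem \ref{thm:lifting}, we conclude that $\bar f$ has a smoothing with the same threshold exactly when $e\geq q$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bai} B.~Baily, \emph{Extremal $F$-thresholds in regular local rings}, arXiv:2601.19885.

\bibitem{BJP} M.~Benozzo, V.~Jagathese, V.~Pandey, P.~Ram\'irez-Moreno, K.~Schwede and P.~Sridhar, \emph{Bounds on the plus-pure thresholds of some hypersurfaces in (ramified) regular rings}, arXiv:2509.07217.

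\bibitem{Bha} B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. (2) \textbf{196} (2022), 1135--1275.

\bibitem{BMS} M.~Blickle, M.~Musta\c t\u a and K.~E.~Smith, \emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6549--6565.

\bibitem{CLM} H.~Cai, S.~Lee, L.~Ma, K.~Schwede and K.~Tucker, \emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental groups}, arXiv:2209.04046.

\bibitem{CPQ} H.~Cai, S.~Pande, E.~Quinlan-Gallego, K.~Schwede and K.~Tucker, \emph{Plus-pure thresholds of some cusp-like singularities in mixed characteristic}, arXiv:2501.07528.

\bibitem{HH} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

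\bibitem{KKP} Z.~Kadyrsizova, J.~Kenkel, J.~Page, J.~Singh, K.~E.~Smith, A.~Vraciu and E.~E.~Witt, \emph{Lower bounds on the $F$-pure threshold and extremal singularities}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 977--1005.

\bibitem{MTW} M.~Musta\c t\u a, S.~Takagi and K.-i.~Watanabe, \emph{$F$-thresholds and Bernstein--Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 341--364.

\bibitem{RS} S.~Rodr\'iguez-Villalobos and K.~Schwede, \emph{The Brian\c con--Skoda theorem via weak functoriality of big Cohen--Macaulay algebras}, arXiv:2406.02433.

\bibitem{Yam} T.~Yamaguchi, \emph{BCM-regularity of diagonal hypersurfaces and plus-pure thresholds in mixed characteristic}, arXiv:2605.22419.

\bibitem{Yos} S.~Yoshikawa, \emph{Perfectoid splitting and global $+$-regularity for smooth hypersurfaces}, arXiv:2604.27270.

\end{thebibliography}
\end{document}
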